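# A short proof of the $(\aleph_0,k+2)$-theorem for $k$-transversals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller and Perles proved that a family of compact near-balls in $\mathbb R^d$ either can be pierced by finitely many $k$-flats, or contains an infinite sequence in which no $k+2$ members are met by one $k$-flat. We give a short, self-contained proof of the full theorem. We find $k+2$ functions, the constant $1$ and the distances to $k+1$ flats, that have different orders of magnitude on the family. Affine independence then follows from diagonal dominance.

## 1. Introduction

Write $D(c,r)$ for the closed ball with centre $c$ and radius $r\ge 0$. A family $\mathcal F$ of subsets of $\mathbb R^d$ is a family of *near-balls* if there is a constant $K$ such that every $B\in\mathcal F$ has a point $c_B$ and radii $0\le r_B\le R_B$ with

$$D(c_B,r_B)\subseteq B\subseteq D(c_B,R_B),\qquad R_B\le Kr_B,\qquad R_B\le r_B+K.$$

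The sets need not be convex or connected, and the radii may be arbitrarily small or large. Keller and Perles take the inner ball to be a largest inscribed one, which we do not need. A collection of flats *pierces* $\mathcal F$ if every member of $\mathcal F$ meets one of them.

The following is an infinitary relative of the Alon–Kleitman $(p,q)$-theorem [1].

**Theorem 1 (Keller and Perles [8]).** *Let $0\le k<d$, and let $\mathcal F$ be a family of compact near-balls in $\mathbb R^d$. Suppose that every infinite subfamily of $\mathcal F$ has $k+2$ members that are met by one $k$-flat. Then $\mathcal F$ can be pierced by finitely many $k$-flats.*

### Previous proofs

We know of two proofs of Theorem 1, and a third for balls.

- **Keller and Perles [8]** use induction from $(k-1,d-1)$ to $(k,d)$. They need a separate proof for $k=0$, a compactness theorem for piercing by $m$ flats, and two different inductive steps. If the family accumulates at infinity, they project it orthogonally. If it accumulates at a finite point, they project it centrally and show by trigonometric estimates that the images are again near-balls.

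- **Chakraborty, Ghosh and Nandi [2]** prove the theorem for near-balls and for fat convex sets. They use orthogonal projections in both cases. They keep a separate base case and run two inductions, one for each kind of accumulation.

- **Jung and Pálvölgyi [5, 6]** derive the case of balls from a fractional Helly theorem, a finite $(p,k+2)$-theorem and a Ramsey-type theorem for hypergraphs. This route does not cover general near-balls, for which the finite $(p,q)$-theorem fails already when $k=0$ (see [2]).

### What is new

Our contribution is a simpler proof of Theorem 1 at full strength, contained entirely in Sections 2 and 3.

The proofs in [8] and [2] construct an infinite sequence by controlling all the $k$-flats through the sets already chosen. We instead make $k+1$ fixed real functions grow by a factor of $9$ from each set to the next. This removes the induction on the theorem, the separate base case, the projected families, and all compactness arguments about sets of transversals. The only outside tool is the existence of limits along an ultrafilter, and Section 4 shows that the Heine–Borel theorem can replace it.

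To see the idea, take $d=2$ and $k=1$, and let $\delta$ be the distance to the horizontal axis. Consider the orders of magnitude of the three functions $1$, $\delta$ and $\|\cdot\|$.

| Along the points | the orders are |
|---|---|
| $(n^2,\ n)$ | $1\ll\delta\ll\lVert\cdot\rVert$ |
| $(n,\ 1/n)$ | $\delta\ll 1\ll\lVert\cdot\rVert$ |
| $(1/n,\ 1/n^2)$ | $\delta\ll\lVert\cdot\rVert\ll 1$ |

In each case, having three different orders forces a sparse subsequence to have no three collinear points. The cases that earlier proofs treat separately differ only in the position of the constant $1$.

We keep three ideas from [8]: localizing a family that is not finitely pierceable, using the fact that a fat set missing the limiting line subtends a small angle (extended to flats in Claim A), and replacing large balls by unit balls (used in Claim B). Lemma 2 adapts the classical Lévy–Desplanques argument for diagonally dominant matrices. Its hypothesis has the same form as known sufficient conditions for total positivity [4, 7].

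## 2. A criterion for affine independence

Call $f:\mathbb R^d\to[0,\infty)$ a *gauge* if $f(x)=\|A(x)\|$ for some affine map $A$ into a Euclidean space. The constant $1$ is a gauge, and so is any positive multiple of a gauge.

For a flat $L$, let $v_L(x)$ be $x$ minus the point of $L$ nearest to $x$. The map $v_L$ is affine, so the distance $\delta_L(x)=\|v_L(x)\|$ from $x$ to $L$ is a gauge.

**Lemma 2.** *Let $f_0,\dots,f_m$ be gauges that are positive at the points $x_0,\dots,x_m$, and put $q_j=f_j/f_{j-1}$. If*

$$q_j(x_i)\ge 9\,q_j(x_{i-1})\qquad\text{for all }1\le i,j\le m,$$

*then $x_0,\dots,x_m$ are affinely independent.*

*Proof.* Multiplying the gauges by positive constants preserves the hypothesis. Rescale $f_1,\dots,f_m$ in turn so that $q_j(x_j)=3$. Then $q_j(x_i)\ge 3$ for $j\le i$, and $q_j(x_i)\le 1/3$ for $j>i$. Hence

$$f_j(x_i)\le 3^{-|i-j|}f_i(x_i)\qquad\text{for all } i,j.$$

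Suppose that $\sum\lambda_ix_i=0$ and $\sum\lambda_i=0$, with the $\lambda_i$ not all zero. Choose $j$ to maximize $|\lambda_j|f_j(x_j)$, and call the maximum $\mu>0$. Write $f_j=\|A\|$ with $A$ affine. Then $\sum_i\lambda_iA(x_i)=0$, so the triangle inequality gives

$$\mu=|\lambda_j|f_j(x_j)\le\sum_{i\ne j}|\lambda_i|f_j(x_i)\le\mu\sum_{i\ne j}3^{-|i-j|}<\mu,$$

a contradiction. $\square$

## 3. Proof of Theorem 1

Suppose that $\mathcal F$ cannot be pierced by finitely many $k$-flats. We construct distinct sets $B_1,B_2,\ldots\in\mathcal F$ such that no $k$-flat meets $k+2$ of them.

Consider the subfamilies $\{B\in\mathcal F: B\cap L=\emptyset\}$, where $L$ is a flat of dimension at most $k$. By assumption, any finitely many of them have a common member, so they all belong to one ultrafilter on $\mathcal F$. Say that a property holds for *almost every* $B$ if the sets that have it form a member of this ultrafilter. Thus

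$$\textit{every flat of dimension at most $k$ misses almost every $B$.}\tag{1}$$

We use two standard properties of ultrafilters.

- If each of finitely many properties holds for almost every $B$, then they hold simultaneously for almost every $B$, and in particular for some $B$.
- A function $\varphi(B)$, defined for almost every $B$ and with values in a compact metric space, has a limit $a$. This means that each neighbourhood of $a$ contains $\varphi(B)$ for almost every $B$. We write $\varphi(B)\to a$.

For gauges $f$ and $g$, write $f\ll g$ if, for each $M>0$, almost every $B$ satisfies

$$0<Mf(x)\le g(x)\qquad\text{for all }x\in B.$$

**Claim A.** *If $\dim L<k$, then $\delta_{L'}\ll\delta_L$ for some flat $L'$ of dimension $\dim L+1$.*

*Proof.* By (1), $t_B=\delta_L(c_B)$ is positive for almost every $B$. The unit vectors $u_B=v_L(c_B)/t_B$ have a limit $e$, which is a unit vector orthogonal to $L$. Put $L'=L+\mathbb Re$ and $\varepsilon_B=\|u_B-e\|$. Then $\varepsilon_B\to0$ and $\delta_{L'}(c_B)\le\varepsilon_Bt_B$.

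By (1), $L'$ misses almost every $B$. For such $B$ we have $r_B\le\varepsilon_Bt_B$, and so $R_B\le K\varepsilon_Bt_B$. Therefore every $x\in B$ satisfies

$$0<\delta_{L'}(x)\le(K+1)\varepsilon_Bt_B\qquad\text{and}\qquad\delta_L(x)\ge(1-K\varepsilon_B)t_B.$$

Since $\varepsilon_B\to0$, the claim follows. $\square$

**Claim B.** *If $\dim L\le k$, then either $1\ll\delta_L$, or $\delta_{L'}\ll1$ for some translate $L'$ of $L$.*

*Proof.* Let $x_B$ be a point of $B$ nearest to $L$. The distances $\delta_L(x_B)$ have a limit in $[0,\infty]$. If it is $\infty$, then $1\ll\delta_L$. So suppose that it is finite.

Put $\rho_B=\min(r_B,1)$, and let $y_B$ be the point of $D(c_B,r_B-\rho_B)$ nearest to $x_B$. Its distance from $x_B$ is at most $R_B-r_B+\rho_B$, so

$$D(y_B,\rho_B)\subseteq B\qquad\text{and}\qquad\|x_B-y_B\|\le K+1.\tag{2}$$

Hence the vectors $v_L(y_B)$ lie in a fixed closed ball for almost every $B$, and have a limit $w$. The flat $L'=L+w$ satisfies $\delta_{L'}(y_B)\to0$.

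By (1), $L'$ misses almost every $B$. For such $B$ we have $\rho_B\le\delta_{L'}(y_B)$, which shows that $r_B\to0$. Also, every point $x$ of such a set $B$ satisfies

$$0<\delta_{L'}(x)\le\delta_{L'}(y_B)+2Kr_B.$$

The right side tends to $0$, so $\delta_{L'}\ll1$. $\square$

**A chain of $k+2$ gauges.** Start with any point $L_0$ and apply Claim A $k$ times. This gives flats with $\dim L_j=j$ and

$$\delta_{L_k}\ll\dots\ll\delta_{L_0}.$$

Apply Claim B to $L_0,\dots,L_k$ in turn. If it always gives $1\ll\delta_{L_j}$, add the constant $1$ at the left end of the chain. Otherwise, stop at the first $s$ for which it gives an $s$-flat $L'_s$ with $\delta_{L'_s}\ll1$. Applying Claim A $k-s$ times, starting from $L'_s$, we get

$$\delta_{L'_k}\ll\dots\ll\delta_{L'_s}\ll1\ll\delta_{L_{s-1}}\ll\dots\ll\delta_{L_0},$$

where the part to the right of $1$ is empty if $s=0$. In either case we have $k+2$ gauges

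$$f_0\ll f_1\ll\dots\ll f_{k+1}.\tag{3}$$

**The sequence.** Put $q_j=f_j/f_{j-1}$ for $1\le j\le k+1$. By (3), there is $B_1\in\mathcal F$ on which all the $f_j$ are positive.

Suppose that $B_n$ has been chosen with all the $f_j$ positive on it. The functions $q_j$ are continuous on the compact set $B_n$, so they have a common upper bound $M$ there. By (3), we can choose $B_{n+1}\in\mathcal F$ on which all the $f_j$ are positive and all the $q_j$ are at least $9M$.

It follows that, for every $j$,

$$q_j(y)\ge9\,q_j(x)>0\qquad\text{whenever }x\in B_n,\ y\in B_{n'},\ n<n'.$$

In particular, the sets $B_n$ are distinct. By Lemma 2, any $k+2$ points taken from $k+2$ different sets $B_n$ are affinely independent. So no $k$-flat meets $k+2$ of these sets, contrary to the hypothesis of Theorem 1. $\blacksquare$

## 4. Remarks

Nothing in this section is needed for Theorem 1. The first three remarks show that the same argument gives other known results.

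**Fat convex sets.** For convex sets, Theorem 1 holds without the condition $R_B\le r_B+K$ (see [2]). We used that condition only to find $y_B$ satisfying (2). If $B$ is convex, take $y_B=c_B$ when $r_B\le1$, and $y_B=x_B+(c_B-x_B)/r_B$ otherwise. In the second case, $D(y_B,1)$ is obtained by shrinking $D(c_B,r_B)$ towards $x_B$, so it lies in $B$. In both cases $\|x_B-y_B\|\le K$.

**Connected sets and hyperplanes.** For $k=d-1$, Theorem 1 holds for arbitrary nonempty compact connected sets (see [6, 3]). Only Claims A and B need to be checked. By (1) and connectedness, an intersection $P$ of finitely many open half-spaces that meets almost every $B$ must contain almost every $B$.

Define $L'$ as before, taking any $c_B\in B$ in Claim A and $y_B=x_B$ in Claim B. Let $(w_i)$ be an orthonormal basis of the space orthogonal to $L'$, and let $\varepsilon>0$.

- In Claim A, put the origin in $L$ and define $P$ by $|\langle x,w_i\rangle|<\varepsilon\langle x,e\rangle$ for all $i$. Then $c_B\in P$ for almost every $B$, and $\delta_{L'}\le\varepsilon\sqrt d\,\delta_L$ on $P$.
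- In Claim B, put the origin in $L'$ and define $P$ by $|\langle x,w_i\rangle|<\varepsilon$ for all $i$. Then $x_B\in P$ for almost every $B$, and $\delta_{L'}\le\varepsilon\sqrt d$ on $P$.

By (1), $\delta_{L'}$ is positive on almost every $B$. Since $\varepsilon$ is arbitrary, both claims follow.

**The colourful version** (see [2], and [6] for balls). Let $\mathcal F_1,\mathcal F_2,\dots$ be subfamilies of one family of compact near-balls. Suppose that no union $\bigcup_{i\ge n}\mathcal F_i$ can be pierced by finitely many $k$-flats. Then there are $i_1<i_2<\cdots$ and $B_n\in\mathcal F_{i_n}$ such that no $k$-flat meets $k+2$ of the $B_n$.

To see this, take the ultrafilter on the set of pairs $(i,B)$ with $B\in\mathcal F_i$. By the hypothesis, we may require it to satisfy (1) and to contain every set $\{(i,B):i\ge n\}$. In the last step of the proof we can then also demand $i_{n+1}>i_n$.

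**Avoiding the ultrafilter.** Call a subfamily *small* if finitely many $k$-flats pierce it. Maintain a sequence $\mathcal G_1\supseteq\mathcal G_2\supseteq\cdots$ of subfamilies that are not small, starting with $\mathcal G_n=\mathcal F$. Read "almost every $B$" as "every $B$ in some $\mathcal G_n$, apart from a small subfamily". Then (1) and the first property of ultrafilters hold.

Suppose we need a limit of a function $\varphi$ with values in a compact metric space $X$. Extend $\varphi$ arbitrarily to all of $\mathcal F$. There is $a\in X$ such that none of the families

$$\mathcal G'_n=\{B\in\mathcal G_n:\operatorname{dist}(\varphi(B),a)<1/n\}$$

is small. Otherwise, each $a$ would have an index $n(a)$ giving a small family. Finitely many of the open balls with centre $a$ and radius $1/n(a)$ cover $X$, so $\mathcal G_n$ would be small for large $n$. This is the "strong point" argument of [8].

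Replacing each $\mathcal G_n$ by $\mathcal G'_n$ makes $\varphi(B)\to a$, and every property that held for almost every $B$ still does. Section 3 takes only finitely many limits, so finitely many such replacements suffice.
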